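\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{H\arabic{condition}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\tE{\tilde{\mathbb{E}}}
\def\WW{\mathbb{W}}
\def\LL{\mathscr{L}}
\def\FF{\mathscr{F}}
\def\ep{\epsilon}
\def\ka{\kappa}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Order $1/2$ for slow-fast MVSDEs with Lipschitz coefficients]
{Strong averaging of order $1/2$ for slow-fast McKean-Vlasov equations with Lipschitz coefficients}
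\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rate in the averaging principle for slow-fast McKean-Vlasov stochastic differential equations. Suppose that the coefficients are Lipschitz, and that the frozen equation contracts the $L^1$-Wasserstein distance and satisfies a $p$-th moment bound. We prove that the slow component then converges with the optimal order $1/2$, in $L^p$ and uniformly on bounded time intervals. No differentiability or ellipticity is needed, and the two components may be driven by the same noise. A weak dependence on the law of the fast component is also allowed. If contraction is replaced by uniform exponential ergodicity, we show that the order can be arbitrarily small.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{W_t\}_{t\geq0}$ be a $d$-dimensional Brownian motion on a filtered probability space $(\Omega,\FF,\{\FF_t\},\PP)$ satisfying the usual conditions, and fix $T>0$ and $p\geq2$. Denote by $\mathscr{P}_2$ the space of probability measures on $\RR^n$ with finite second moment, by $\WW_q$ the $L^q$-Wasserstein distance, and by $\LL_Z$ the law of $Z$. For $\ep\in(0,1]$ we study the system
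\begin{equation}\label{Equation}
\left\{\begin{aligned}
dX^\ep_t&=b(t,X^\ep_t,\LL_{X^\ep_t},Y^\ep_t)dt+\sigma(t,X^\ep_t,\LL_{X^\ep_t})dW_t, & X^\ep_0&=\xi,\\
dY^\ep_t&=\frac1\ep f(t,X^\ep_t,\LL_{X^\ep_t},Y^\ep_t)dt+\frac1{\sqrt\ep}g(t,X^\ep_t,\LL_{X^\ep_t},Y^\ep_t)dW_t, & Y^\ep_0&=\eta,
\end{aligned}\right.
\end{equation}
where $X^\ep_t\in\RR^n$, $Y^\ep_t\in\RR^m$, and $\xi,\eta\in L^p$ are $\FF_0$-measurable. The usual model with independent noises is the case where $\sigma$ and $g$ act on different coordinates of $W$.

The averaging principle, which for stochastic differential equations (SDEs) goes back to Khasminskii \cite{K}, says that $X^\ep$ converges to the solution $\bar X$ of an averaged equation. The convergence has strong order $\alpha$ if $X^\ep-\bar X$ is $O(\ep^\alpha)$ in mean square. In general the order cannot exceed $1/2$, and strong convergence may fail if $\sigma$ depends on the fast variable; see \cite{L}.

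R\"ockner, Sun and Xie \cite{RSX} studied \eqref{Equation} with independent noises, Lipschitz coefficients and a strictly dissipative fast equation. They bounded $\sup_{t\leq T}\EE|X^\ep_t-\bar X_t|^2$ by $C\ep^{2/3}$ under additional conditions on the first derivatives of $b,f,g$. They obtained the bound $C\ep$ under further conditions on the second derivatives, including the derivative of the Lions derivative.

Later results of order $1/2$ mostly rely on the Poisson equation with parameters \cite{PV}, whose solution has to be regular. This regularity comes either from smooth coefficients, as in \cite{B,LX} and, for $\sigma=0$, in \cite{KM}, or from non-degenerate noise, which permits H\"older coefficients \cite{RSX2,HLX}. See \cite{XQ} for a nonautonomous version of the method. Under monotonicity and Lipschitz conditions alone, Hong, Li and Liu \cite{HLL} obtained a non-optimal order. Partially dissipative fast equations are treated by reflection coupling in \cite{SWX}. For Lipschitz systems with the same Brownian motion in both components, convergence is proved in \cite{LLPX}. We do not know of an earlier proof of order $1/2$ for \eqref{Equation} with $\sigma\neq0$ that assumes neither smoothness nor ellipticity.

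The purpose of this paper is to prove
\begin{equation}\label{goal}
\EE\sup_{t\in[0,T]}|X^\ep_t-\bar X_t|^p\leq C\ep^{p/2}
\end{equation}
without either assumption. In particular, all the conditions on derivatives in \cite{RSX} can be deleted, and the supremum can be moved inside the expectation. We also allow correlated noises, and we replace strict dissipativity by contraction of the frozen semigroup in $\WW_1$. It is natural to ask whether uniform exponential ergodicity of the frozen equation would be enough. We show that it is not. Finally, we let the coefficients depend on $\LL_{Y^\ep_t}$, weakly in the case of $f$ and $g$. The form of the averaged equation in that situation is known from \cite{HLX,AO}; see \cite{SWY} for dissipative mean-field forward-backward systems.

The main difficulty is to show that $b-\bar b$, evaluated along the solution, has a conditional mean of size $\sqrt\ep$. The fast component needs a time $\ep\log(1/\ep)$ to reach equilibrium with this accuracy. If the slow variable is frozen at the beginning of such a window, as in Khasminskii's method, a logarithmic factor is lost. We freeze it instead near its value at the \emph{end} of the window. This value is not adapted, so we localize the Brownian increment by a weight whose Fourier transform has small support. Such a weight preserves the Wasserstein contraction (Lemma \ref{weight}). What remains is a covariation of $W$ with a H\"older function of $X^\ep$, which we bound by comparing dyadic time scales.

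Some of the ingredients are borrowed. Lemma \ref{weight} is in the spirit of Nagaev's Fourier perturbation of a Markov operator \cite{N}. The use of one Euler step to gain Gaussian smoothing comes from \cite{FP,DR}. The passage from conditional means to a maximal inequality follows the dyadic argument of \cite{PUW}, which is close to stochastic sewing \cite{Le}.

Section 2 contains the assumptions and results. Section 3 proves \eqref{goal}, and Section 4 treats the dependence on the law of the fast component. Section 5 gives examples, including the counterexample. Well-posedness is checked in the Appendix. The letters $C,c$ stand for positive constants that may vary and, unless stated otherwise, do not depend on $\ep$.

\section{Notations and main results}

We write $\|\cdot\|$ for the Hilbert-Schmidt norm, $\|Z\|_q=(\EE|Z|^q)^{1/q}$, and $[\varphi]$ for the Lipschitz constant of $\varphi$. The slow arguments are collected in one parameter $\ka=(t,x,\mu)\in[0,T]\times\RR^n\times\mathscr{P}_2$, and we put
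$$
\rho(\ka,\ka'):=|t-t'|^{1/2}+|x-x'|+\WW_2(\mu,\mu'),\qquad N(\ka):=1+|x|+\mu(|\cdot|^2)^{1/2}.
$$
Let $Y^{\ka,y}$ be the solution of the frozen equation
\begin{equation}\label{FEQ}
dY_s=f(\ka,Y_s)ds+g(\ka,Y_s)d\tilde W_s,\qquad Y_0=y,
\end{equation}
where $\tilde W$ is a $d$-dimensional Brownian motion on another probability space, with expectation $\tE$. We assume that there are $L,\beta>0$ such that the following conditions hold for all $\ka,\ka',y,y'$ and $s\geq0$.

\begin{condition}[Regularity]\label{H1}
The map $f$ is continuous, the norms of $b,\sigma,f,g$ at $\ka=(0,0,\delta_0)$, $y=0$ are at most $L$, and
\begin{gather*}
|b(\ka,y)-b(\ka',y')|+\|\sigma(\ka)-\sigma(\ka')\|+\|g(\ka,y)-g(\ka',y')\|\leq L\big(\rho(\ka,\ka')+|y-y'|\big),\\
|f(\ka,y)-f(\ka',y)|\leq L\rho(\ka,\ka'),\qquad \langle f(\ka,y)-f(\ka,y'),y-y'\rangle\leq L|y-y'|^2.
\end{gather*}
\end{condition}

\begin{condition}[Contraction]\label{H2}
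$\WW_1\big(\LL_{Y^{\ka,y}_s},\LL_{Y^{\ka,y'}_s}\big)\leq Le^{-\beta s}|y-y'|$.
\end{condition}

\begin{condition}[Moments]\label{H3}
$\|Y^{\ka,y}_s\|_p\leq L\big(e^{-\beta s}|y|+N(\ka)\big)$.
\end{condition}

\begin{remark}\label{R2.1}
These conditions can be checked on the coefficients.
\begin{itemize}
\item By It\^o's formula, \ref{H3} follows from
\begin{equation}\label{Lyap}
2\langle f(\ka,y),y\rangle+(p-1)\|g(\ka,y)\|^2\leq-c|y|^2+CN(\ka)^2.
\end{equation}
\item Assumption A1 of \cite{RSX} consists of global Lipschitz continuity and
$$
2\langle f(\ka,y)-f(\ka,y'),y-y'\rangle+3\|g(\ka,y)-g(\ka,y')\|^2\leq-c|y-y'|^2.
$$
It gives $\tE|Y^{\ka,y}_s-Y^{\ka,y'}_s|^2\leq e^{-cs}|y-y'|^2$. Taking $y'=0$ and using Young's inequality, it also gives \eqref{Lyap} with $p=4$. Hence it implies \ref{H1}--\ref{H3} with $p=4$. If in addition $\|g(\ka,y)\|\leq CN(\ka)$, every $p$ is allowed.
\item Let \ref{H1} hold, let $g$ be constant with $gg^*=I$, and let $f$ be locally Lipschitz in $y$. Suppose that $\langle f(\ka,y)-f(\ka,y'),y-y'\rangle\leq-c|y-y'|^2$ whenever $|y-y'|\geq C$. Then \ref{H2} holds by Eberle's theorem \cite{E}, and \eqref{Lyap} holds for every $p$.
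\end{itemize}
\end{remark}

The following standard fact is proved in the Appendix.

\begin{theorem}\label{wp}
Under \ref{H1}, system \eqref{Equation} has a unique solution with $\sup_{t\leq T}(|X^\ep_t|+|Y^\ep_t|)\in L^p$. The norm of this supremum is at most $C_\ep(1+\|\xi\|_p+\|\eta\|_p)$, where $C_\ep$ stays bounded when $\ep$ is bounded away from $0$.
\end{theorem}

By Lemma \ref{frozen} below, \eqref{FEQ} has a unique invariant probability measure $\nu^\ka$, and $\bar b(\ka):=\int b(\ka,y)\nu^\ka(dy)$ is Lipschitz with respect to $\rho$. The averaged equation is
\begin{equation}\label{AVE}
d\bar X_t=\bar b(t,\bar X_t,\LL_{\bar X_t})dt+\sigma(t,\bar X_t,\LL_{\bar X_t})dW_t,\qquad\bar X_0=\xi.
\end{equation}
Our main result is the following.

\begin{theorem}\label{main1}
Suppose that \ref{H1}--\ref{H3} hold. Then for all $\ep\in(0,1]$,
\begin{equation}\label{R1}
\EE\sup_{t\in[0,T]}|X^\ep_t-\bar X_t|^p\leq C\big(1+\EE|\xi|^p+\EE|\eta|^p\big)\ep^{p/2},
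\end{equation}
where $C$ depends only on $L,\beta,p,T$ and the dimensions.
\end{theorem}

\begin{remark}
In the setting of \cite{RSX}, assumption A1 alone therefore gives $\EE\sup_{t\leq T}|X^\ep_t-\bar X_t|^4\leq C\ep^2$. This contains both convergence theorems of that paper. Under A1 the order $1/2$ cannot be improved even for the weak error; see Example \ref{Ex2}.
\end{remark}

Next, let $b,f,g$ have a further argument $\lambda\in\mathscr{P}_1$, the space of probability measures on $\RR^m$ with finite first moment. In \eqref{Equation} this argument is evaluated at $\LL_{Y^\ep_t}$. In \eqref{FEQ} it is a fixed parameter, and we call the invariant measure $\nu^{\ka,\lambda}$.

\begin{theorem}\label{main2}
Suppose that \ref{H1}--\ref{H3} hold for $\lambda=\delta_0$. Suppose that $f$ is continuous, that \ref{H2} and the displayed inequalities in \ref{H1} hold for every $\lambda$, and that
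\begin{gather*}
|b(\ka,y,\lambda)-b(\ka,y,\lambda')|\leq L\,\WW_1(\lambda,\lambda'),\\
|f(\ka,y,\lambda)-f(\ka,y,\lambda')|+\|g(\ka,y,\lambda)-g(\ka,y,\lambda')\|\leq\ell\,\WW_1(\lambda,\lambda').
\end{gather*}
There is $\ell_0>0$, depending only on $L,\beta,p,T$ and the dimensions, such that for $\ell\leq\ell_0$ the equation $\lambda=\int\nu^{(t,x,\mu),\lambda}\mu(dx)$ has a unique solution $\lambda^{t,\mu}\in\mathscr{P}_1$, and \eqref{R1} holds with
$$
\bar b(\ka):=\int b(\ka,y,\lambda^{t,\mu})\,\nu^{\ka,\lambda^{t,\mu}}(dy).
$$
\end{theorem}

We do not determine the best value of $\ell_0$. The last result shows that \ref{H2} cannot be replaced by exponential convergence to equilibrium.

\begin{theorem}\label{main3}
For every $q\in(0,1)$ there is a system \eqref{Equation} with independent noises and globally Lipschitz coefficients, not depending on $(t,\mu)$, with the following properties. Condition \ref{H3} holds with $p=4$. The frozen equation has a unique invariant measure $\nu^x$, the map $x\mapsto\nu^x$ is Lipschitz in $\WW_2$, and
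\begin{equation}\label{erg}
\WW_2\big(\LL_{Y^{x,y}_s},\nu^x\big)\leq Ce^{-cs}(1+|x|+|y|).
\end{equation}
Nevertheless, $|\EE X^\ep_1-\EE\bar X_1|\geq c\,\ep^{q/2}$ for all small $\ep$.
\end{theorem}

\section{Proof of Theorem \ref{main1}}

The proof has four parts. Subsection 3.1 collects a-priori estimates, and Subsection 3.2 studies the frozen equation. The key estimate on conditional means is proved in Subsection 3.3. In Subsection 3.4 we compare $X^\ep$ with $\bar X$.

Choose $s_0\geq1$ with $Le^{-\beta s_0}\leq1/4$. Replacing $(\ep,f,g)$ by $(s_0\ep,s_0f,\sqrt{s_0}g)$ changes neither \eqref{Equation} nor the invariant measures, and speeds up the frozen process by the factor $s_0$. With $P_\ka\varphi(y):=\tE\varphi(Y^{\ka,y}_1)$, we may therefore assume that
\begin{equation}\label{norm}
[P_\ka\varphi]\leq\tfrac14[\varphi],\qquad\|Y^{\ka,y}_1\|_p\leq\tfrac14|y|+CN(\ka).
\end{equation}
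Conditions \ref{H2} and \ref{H3} are used only in this form. Until the end of the section we take $\ep\leq\ep_0$, for a sufficiently small constant $\ep_0$. We drop the superscript $\ep$ and write
\begin{gather*}
\theta:=\sqrt\ep,\qquad\mu_t:=\LL_{X_t},\qquad\ka_t:=(t,X_t,\mu_t),\\
\Lambda:=1+\|\xi\|_p+\|\eta\|_p,\qquad R_t:=\Lambda+|X_t|+|Y_t|.
\end{gather*}
Let $\EE_s$ be the conditional expectation given $\FF_s$, and $\|Z\|_{q,s}:=(\EE_s|Z|^q)^{1/q}$. Since the laws $\mu_t$ are deterministic, $(X,Y)$ solves an ordinary SDE. We compute $\EE_s$ by restarting this SDE at time $s$ and treating $\FF_s$-measurable quantities as constants.

\subsection{Some a-priori estimates}

For $u\leq T-\ep$ and an $\FF_u$-measurable parameter $\ka$, let $\hat Y^{u,\ka}$ be the value at time $u+\ep$ of the auxiliary process
$$
d\hat Y_r=\ep^{-1}f(\ka,\hat Y_r)dr+\theta^{-1}g(\ka,\hat Y_r)dW_r,\qquad\hat Y_u=Y_u.
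$$
Given $\FF_u$, the pair $(\theta^{-1}(W_{u+\ep}-W_u),\hat Y^{u,\ka})$ has the law of $(\tilde W_1,Y^{\ka,y}_1)$ with $y=Y_u$.

\begin{lemma}\label{onestep}
For $q\in\{2,p\}$,
\begin{align}
\|Y_{u+\ep}-\hat Y^{u,\ka}\|_{q,u}&\leq C\sup_{u\leq r\leq u+\ep}\|\rho(\ka_r,\ka)\|_{q,u},\label{os1}\\
\|Y^{\ka,y}_1-Y^{\ka',y'}_1\|_q&\leq C\big(|y-y'|+\rho(\ka,\ka')\big).\label{os2}
\end{align}
\end{lemma}

\begin{proof}
Let $Z=Y-\hat Y$. By It\^o's formula and \ref{H1}, the drift of $|Z_r|^q$ is at most $C\ep^{-1}(|Z_r|^q+\rho(\ka_r,\ka)^q)$. The time interval has length $\ep$, so localization and Gronwall's inequality give \eqref{os1}. The proof of \eqref{os2} is the same.
\end{proof}

\begin{lemma}\label{apriori}
For $0\leq s\leq t\leq T$ and $u\leq T-\ep$,
\begin{gather}
\|R_t\|_p\leq C\Lambda,\qquad\|R_t\|_{p,s}\leq CR_s,\label{mom}\\
\WW_2(\mu_t,\mu_s)\leq C\Lambda\sqrt{t-s},\qquad\|\rho(\ka_t,\ka_s)\|_{2,s}\leq CR_s\sqrt{t-s},\label{inc}\\
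\|X_t-X_s-\sigma(\ka_s)(W_t-W_s)\|_{2,s}\leq CR_s(t-s),\label{Euler}\\
\|Y_{u+\ep}-\hat Y^{u,\ka}\|_{2,u}\leq C\big(\rho(\ka_u,\ka)+\theta R_u\big).\label{os3}
\end{gather}
These estimates do not use \ref{H2}.
\end{lemma}

\begin{proof}
Put $Q_t:=1+\sup_{r\leq t}\|X_r\|_2$. By \ref{H1}, the maps $b,\sigma,g$ have linear growth and $\langle f(\ka,y),y\rangle\leq C(|y|^2+N(\ka)^2)$. So It\^o's formula and the Burkholder-Davis-Gundy (BDG) inequality give, for $u\leq r\leq u+\ep$,
\begin{equation}\label{m1}
\|Y_r\|_{p,u}+\theta^{-1}\|X_r-X_u\|_{p,u}\leq C(Q_r+|X_u|+|Y_u|).
\end{equation}
Apply \eqref{norm} and \eqref{os1} with $\ka=\ka_u$, and use $\WW_2(\mu_r,\mu_u)\leq2Q_r$. This yields
\begin{equation}\label{m2}
\|Y_{u+\ep}\|_{p,u}\leq(\tfrac14+C\theta)|Y_u|+C(Q_{u+\ep}+|X_u|).
\end{equation}
We may assume $\frac14+C\theta\leq\frac12$. Let $\nn{\cdot}$ denote either $\|\cdot\|_p$, in which case we take $s=0$, or $\|\cdot\|_{p,s}$. Iterating \eqref{m2}, and using \eqref{m1} on the last incomplete step, we get
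\begin{equation}\label{m3}
\nn{Y_t}\leq C\Big(\nn{Y_s}+Q_t+\sup_{s\leq r\leq t}\nn{X_r}\Big).
\end{equation}
The slow equation and the BDG inequality give
\begin{equation}\label{m4}
\nn{X_t}^p\leq C\nn{X_s}^p+C\int_s^t\big(Q_r+\nn{X_r}+\nn{Y_r}\big)^pdr.
\end{equation}
For the first norm we have $Q_t\leq1+\sup_{r\leq t}\nn{X_r}$, so Gronwall's inequality gives $\|R_t\|_p\leq C\Lambda$. Hence $Q_T\leq C\Lambda$, and the same argument with the second norm completes \eqref{mom}.

Estimate \eqref{inc} follows from \eqref{mom} and the slow equation. The random variable in \eqref{Euler} equals
$$
\int_s^tb(\ka_r,Y_r)dr+\int_s^t(\sigma(\ka_r)-\sigma(\ka_s))dW_r,
$$
so \eqref{Euler} follows from \eqref{mom} and \eqref{inc}. Finally, \eqref{os1} and \eqref{inc} give \eqref{os3}.
\end{proof}

\subsection{The frozen equation}

\begin{lemma}\label{frozen}
Equation \eqref{FEQ} has a unique invariant probability measure $\nu^\ka$. For every integer $k\geq0$ and every Lipschitz function $\varphi$,
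\begin{gather}
\|Y^{\ka,y}_k\|_2\leq|y|+CN(\ka),\qquad\nu^\ka(|\cdot|)\leq CN(\ka),\label{f1}\\
|P^k_\ka\varphi(y)-\nu^\ka(\varphi)|\leq C4^{-k}[\varphi]\big(|y|+N(\ka)\big),\label{f2}\\
\sup_y|P^k_\ka\varphi(y)-P^k_{\ka'}\varphi(y)|+|\nu^\ka(\varphi)-\nu^{\ka'}(\varphi)|\leq C[\varphi]\rho(\ka,\ka').\label{f3}
\end{gather}
In particular, $|\bar b(\ka)-\bar b(\ka')|\leq C\rho(\ka,\ka')$.
\end{lemma}

\begin{proof}
By \eqref{norm} and Kantorovich duality, $P_\ka$ acts as a contraction on $(\mathscr{P}_1,\WW_1)$. Its unique fixed point $\nu^\ka$ is invariant for the whole semigroup, which commutes with $P_\ka$. Since $\LL_{Y^{\ka,y}_k}\to\nu^\ka$ for every $y$, there is no other invariant probability measure. Iterating \eqref{norm} gives \eqref{f1}, and then \eqref{f2}. In the identity
$$
P^k_\ka\varphi-P^k_{\ka'}\varphi=\sum_{j=0}^{k-1}P_{\ka'}^{k-1-j}(P_\ka-P_{\ka'})P^j_\ka\varphi,
$$
the $j$-th term is bounded by $C4^{-j}[\varphi]\rho(\ka,\ka')$, by \eqref{os2}. Summing, and then letting $k\to\infty$, proves \eqref{f3}.
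\end{proof}

The next lemma shows that the contraction survives when the driving noise is weighted by a suitable function of its endpoint. Let $\omega(v):=(1+|v|)^{-d-2}$ for $v\in\RR^d$. Then
\begin{equation}\label{omega}
\omega(v+v')\leq\frac{\omega(v)}{\omega(v')},\qquad\int(1+|v|)\omega(v)dv<\infty.
\end{equation}

\begin{lemma}\label{weight}
There is a Schwartz function $w:\RR^d\to\RR$ with $\int w=1$ such that, for every $\ka$, every Lipschitz $\varphi$ and every integer $k\geq0$, the function
$$
U_k(v,y):=\tE\big[w(v+\tilde W_k)\varphi(Y^{\ka,y}_k)\big]
$$
satisfies $[U_k(v,\cdot)]\leq C2^{-k}\omega(v)[\varphi]$ for all $v\in\RR^d$.
\end{lemma}

\begin{proof}
Fix a real Schwartz function $w_1$ with integral $1$ and compactly supported Fourier transform. Fix a real Schwartz function $\chi_1$ whose Fourier transform equals $1$ on that support. For $\delta\in(0,1]$ let $w=\delta^dw_1(\delta\,\cdot)$ and $\chi=\delta^d\chi_1(\delta\,\cdot)$. Then $w=\chi*w$, and hence $U_k(\cdot,y)=\chi*U_k(\cdot,y)$. Put
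$$
K_k:=\sup_v\frac{[U_k(v,\cdot)]}{\omega(\delta v)},
$$
so that $K_0\leq C[\varphi]$. For $\zeta\in\RR^d$, the convolution identity and \eqref{omega} give
\begin{align*}
[U_k(v+\zeta,\cdot)-U_k(v,\cdot)]&\leq\int|\chi(v'+\zeta)-\chi(v')|\,[U_k(v-v',\cdot)]\,dv'\\
&\leq K_k\,\omega(\delta v)\int\frac{|\chi_1(v'+\delta\zeta)-\chi_1(v')|}{\omega(v')}dv'
\leq C\delta K_k\,\omega(\delta v)\frac{|\zeta|}{\omega(\zeta)},
\end{align*}
with $C$ independent of $\delta$. By the Markov property of $(\tilde W,Y^{\ka,y})$,
$$
U_{k+1}(v,y)=P_\ka\big(U_k(v,\cdot)\big)(y)+\tE\big[U_k(v+\tilde W_1,Y^{\ka,y}_1)-U_k(v,Y^{\ka,y}_1)\big].
$$
We bound the Lipschitz constant of the first term by \eqref{norm}. For the second we use the previous estimate, the Cauchy-Schwarz inequality and \eqref{os2}. The result is $K_{k+1}\leq(\frac14+C\delta)K_k$. Now fix $\delta$ with $C\delta\leq\frac14$, and note that $\omega(\delta v)\leq\delta^{-d-2}\omega(v)$.
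\end{proof}

From now until the end of Subsection 3.3, fix $t\in[0,T]$ and identify $z\in\RR^n$ with the parameter $(t,z,\mu_t)$. Thus $N(z)\leq C\Lambda+|z|$. Let $h:\RR^n\times\RR^m\to\RR$ satisfy
\begin{equation}\label{centred}
[h]\leq1,\qquad\nu^z(h_z)=0\quad\text{for all }z,\qquad\text{where }h_z:=h(z,\cdot).
\end{equation}

\begin{lemma}\label{corr}
For an integer $J\geq1$ let $F(z):=h(z,Y^{z,0}_J)$ and $a(z):=\tE[F(z)\tilde W_J]$. Then, with $C$ independent of $J$,
\begin{gather}
|\tE F(z)|\leq C4^{-J}N(z),\qquad\|F(z)\|_2+\big\|\tE[F(z)\tilde W_J\tilde W_J^*]\big\|\leq CN(z),\label{c1}\\
|a(z)-a(z')|\leq C|z-z'|^{3/4}\big(N(z)+N(z')\big)^{1/4}.\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{centred} and \eqref{f1}, $|h(z,y)|\leq|y|+CN(z)$. The bounds on $\|F(z)\|_2$ and $\tE F(z)$ thus follow from \eqref{f1} and \eqref{f2}.

Let $\psi(v)$ be one of the functions $v_i$ or $v_iv_l-\delta_{il}$, and put $P^\psi_z\varphi(y):=\tE[\psi(\tilde W_1)\varphi(Y^{z,y}_1)]$. This operator vanishes on constants. So \eqref{os2} and \eqref{f1} give
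\begin{equation}\label{c3}
\begin{gathered}
{[P^\psi_z\varphi]}\leq C[\varphi],\qquad|P^\psi_z\varphi(y)|\leq C[\varphi](|y|+N(z)),\\
|P^\psi_z\varphi(y)-P^\psi_{z'}\varphi(y)|\leq C[\varphi]|z-z'|.
\end{gathered}
\end{equation}
Let $\Delta_j=\tilde W_j-\tilde W_{j-1}$. For two such functions $\psi,\psi'$, and for $j\leq J$ and $j<k\leq J$ respectively, the Markov property gives
\begin{align}
\tE[F(z)\psi(\Delta_j)]&=P_z^{j-1}P_z^\psi P_z^{J-j}h_z(0),\label{c4}\\
\tE[F(z)\psi(\Delta_j)\psi'(\Delta_k)]&=P_z^{j-1}P_z^\psi P_z^{k-j-1}P_z^{\psi'}P_z^{J-k}h_z(0).\nonumber
\end{align}
In both lines $P^\psi_z$ acts on a function with Lipschitz constant at most $C4^{-(J-j)}$. By \eqref{c3} and \eqref{f1}, both expressions are therefore bounded by $C4^{-(J-j)}N(z)$. Expanding $\tilde W_J\tilde W_J^*-JI$ in the increments, we obtain
$$
\big\|\tE[F(z)\tilde W_J\tilde W_J^*]\big\|\leq CJ|\tE F(z)|+CN(z)\sum_{j=1}^J(J-j+1)4^{-(J-j)}\leq CN(z).
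$$

Finally, $a=\sum_{j=1}^Ja_j$ with $a_j(z)=\tE[F(z)\Delta_j]$, and we have just seen that $|a_j(z)|\leq C4^{-(J-j)}N(z)$. Change $z$ to $z'$ in the four factors of \eqref{c4}, one at a time. By \eqref{centred}, \eqref{f3} and \eqref{c3}, this gives $|a_j(z)-a_j(z')|\leq C|z-z'|$. Combining the two bounds,
$$
|a_j(z)-a_j(z')|\leq C4^{-(J-j)/4}|z-z'|^{3/4}\big(N(z)+N(z')\big)^{1/4},
$$
and \eqref{c2} follows by summation.
\end{proof}

\subsection{The conditional mean}

Define
$$
\phi(\tau):=2^{-\tau/(2\ep)}+\theta\,(\tau+\ep)^{-1/8},\qquad\tau\geq0.
$$

\begin{proposition}\label{key}
If $h$ satisfies \eqref{centred}, then for all $s\in[0,t]$,
$$
|\EE_sh(X_t,Y_t)|\leq CR_s\,\phi(t-s).
$$
\end{proposition}

\begin{proof}
Let $J:=\lceil\log_2(1/\ep)\rceil$. Since $\ep$ is small, $J^3\theta\leq1$, and in particular $J\ep\leq\theta$. There are four steps.

\medskip
\textbf{Step 1.} We first treat the case $t-s\leq2\theta$. Let $k=\min\{J,\lfloor(t-s)/\ep\rfloor\}$, $u=t-k\ep$, $u_j=u+j\ep$ and $z=X_u$. By telescoping,
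$$
\EE_uh_z(Y_t)-P^k_zh_z(Y_u)=\sum_{j=0}^{k-1}\EE_u\big[P_z^{k-j-1}h_z(Y_{u_{j+1}})-P_z^{k-j-1}h_z(\hat Y^{u_j,z})\big].
$$
By \eqref{norm}, \eqref{os3} and \eqref{inc}, the $j$-th term is bounded by $C4^{-(k-j)}R_u\sqrt{k\ep}$. Moreover, $\EE_u|h(X_t,Y_t)-h_z(Y_t)|\leq CR_u\sqrt{k\ep}$, and $|P^k_zh_z(Y_u)|\leq C4^{-k}R_u$ by \eqref{f2}. Hence
$$
|\EE_sh(X_t,Y_t)|\leq CR_s\big(4^{-(t-s)/\ep}+\theta\sqrt J\big).
$$
This is enough, because $\sqrt J\leq C\theta^{-1/8}\leq C(t-s+\ep)^{-1/8}$.

\medskip
\textbf{Step 2.} From now on $t-s>2\theta$. In this step we freeze the slow variable near its terminal value. For $0\leq j\leq J$ and $v\in\RR^d$ put
$$
t_j:=t-(J-j)\ep,\qquad u:=t_0-\theta,\qquad B_j:=\frac{W_{t_j}-W_u}{\theta},\qquad z(v):=X_u+\theta\sigma(\ka_u)v.
$$
Then $t-u\leq2\theta$, so $u\geq s$. We work conditionally on $\FF_u$, so that $z(\cdot)$ is a deterministic map. By \eqref{Euler},
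\begin{equation}\label{k1}
\|X_{t_j}-z(B_j)\|_{2,u}\leq C\theta R_u,\qquad|z(v)-z(v')|\leq C\theta R_u|v-v'|.
\end{equation}
Let $w$ be the function of Lemma \ref{weight}. Since $\int w(B_J-v)dv=1$ and $[h]\leq1$, \eqref{k1} gives
\begin{equation}\label{k2}
\EE_uh(X_t,Y_t)=\int\EE_u\big[w(B_J-v)h_{z(v)}(Y_t)\big]dv+O(\theta R_u).
\end{equation}

Let $U^v_k$ be the function $U_k$ of Lemma \ref{weight} for the parameter $z(v)$ and $\varphi=h_{z(v)}$. The Markov property gives
$$
U^v_{J-j}(B_j-v,Y_{t_j})=\EE_{t_j}U^v_{J-j-1}(B_{j+1}-v,\hat Y^{t_j,z(v)}).
$$
Therefore
$$
\EE_u\big[w(B_J-v)h_{z(v)}(Y_t)\big]=\EE_uU^v_J(B_0-v,Y_{t_0})+\sum_{j=0}^{J-1}I_j(v),
$$
where
$$
I_j(v):=\EE_u\big[U^v_{J-j-1}(B_{j+1}-v,Y_{t_{j+1}})-U^v_{J-j-1}(B_{j+1}-v,\hat Y^{t_j,z(v)})\big].
$$
By \eqref{omega}, $\|\omega(B_{j+1}-v)\|_{2,t_j}\leq C\omega(B_j-v)$. So Lemma \ref{weight}, the conditional Cauchy-Schwarz inequality and \eqref{os3} yield
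\begin{equation}\label{k3}
|I_j(v)|\leq C2^{-(J-j)}\,\EE_u\Big[\omega(B_j-v)\big(\rho(\ka_{t_j},z(v))+\theta R_{t_j}\big)\Big].
\end{equation}
By \eqref{inc} and \eqref{k1},
$$
\rho(\ka_{t_j},z(v))\leq C\Lambda\theta\sqrt{J-j}+|X_{t_j}-z(B_j)|+C\theta R_u|B_j-v|.
$$
We integrate \eqref{k3} in $v$ inside the expectation, and use \eqref{omega}, \eqref{k1} and \eqref{mom}. This gives
$$
\sum_{j=0}^{J-1}\int|I_j(v)|dv\leq C\theta R_u\sum_{j=0}^{J-1}2^{-(J-j)}\sqrt{J-j}\leq C\theta R_u.
$$
By Lemma \ref{weight} again, replacing $Y_{t_0}$ by $0$ changes $\int\EE_uU^v_J(B_0-v,Y_{t_0})dv$ by at most $C2^{-J}R_u\leq C\ep R_u$. Thus \eqref{k2} becomes
\begin{equation}\label{k4}
\EE_uh(X_t,Y_t)=\int\EE_uU^v_J(B_0-v,0)dv+O(\theta R_u).
\end{equation}

\medskip
\textbf{Step 3.} We now use the Gaussian smoothing on $[u,t_0]$. Let $\gamma$ be the standard Gaussian density on $\RR^d$, which is the density of $G:=\theta^{1/2}B_0$. Let $F$ and $a$ be as in Lemma \ref{corr}, and let $S:=\theta^{1/2}\tilde W_J$. A translation of the integration variable gives
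\begin{align*}
\EE_uU^v_J(B_0-v,0)&=\tE\int\gamma(\zeta)\,w(\theta^{-1/2}\zeta+\tilde W_J-v)F(z(v))d\zeta\\
&=\int w(\theta^{-1/2}\zeta-v)\,\tE\big[\gamma(\zeta-S)F(z(v))\big]d\zeta.
\end{align*}
By Taylor's formula and \eqref{omega},
$$
\Big|\gamma(\zeta-S)-\gamma(\zeta)-\gamma(\zeta)\langle\zeta,S\rangle-\tfrac12\langle\nabla^2\gamma(\zeta)S,S\rangle\Big|\leq C\omega(\zeta)\frac{|S|^3}{\omega(S)}.
$$
The $L^2$-norm of $|S|^3/\omega(S)$ is at most $C(\theta J)^{3/2}\leq C\theta$. Hence \eqref{c1} controls the remainder and the terms of order zero and two, and we get
$$
\tE[\gamma(\zeta-S)F(z)]=\theta^{1/2}\gamma(\zeta)\langle\zeta,a(z)\rangle+O\big(\theta\,\omega(\zeta)N(z)\big).
$$
Insert this in \eqref{k4} and substitute $v=\theta^{-1/2}\zeta-v'$. Then $N(z(v))\leq CR_u(1+|\zeta|+|v'|)$, so the error term integrates to $O(\theta R_u)$. We obtain
$$
\EE_uh(X_t,Y_t)=\theta^{1/2}\int w(v')\,\EE_u\big\langle G,a(z(B_0-v'))\big\rangle dv'+O(\theta R_u).
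$$
By \eqref{c2} and H\"older's inequality, for any random vectors $Z,Z'$ and any time $r$,
\begin{equation}\label{k5}
\|a(Z)-a(Z')\|_{2,r}\leq C\|Z-Z'\|_{2,r}^{3/4}\big(\Lambda+\|Z\|_{2,r}+\|Z'\|_{2,r}\big)^{1/4}.
\end{equation}
Together with \eqref{k1}, this gives $\|a(z(B_0-v'))-a(X_{t_0})\|_{2,u}\leq C\theta^{3/4}R_u(1+|v'|)$. So we may replace $z(B_0-v')$ by $X_{t_0}$ at the cost $O(\theta^{5/4}R_u)$. Note that $\theta^{1/2}G=W_{t_0}-W_{t_0-\theta}$. Applying $\EE_s$, we conclude that
\begin{equation}\label{k6}
\EE_sh(X_t,Y_t)=\theta D(\theta)+O(\theta R_s),
\end{equation}
where
$$
D(\tau):=\frac1\tau\,\EE_s\big\langle W_{t_0}-W_{t_0-\tau},a(X_{t_0})\big\rangle,\qquad0<\tau\leq t_0-s.
$$

\medskip
\textbf{Step 4.} It remains to bound $D(\theta)$. The function $a$ is deterministic, so we may subtract $a(X_{t_0-\tau})$ from $a(X_{t_0})$ in the definition of $D$. Then \eqref{k5} and \eqref{inc} give
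\begin{equation}\label{k7}
|D(\tau)|\leq CR_s\tau^{-1/2}\tau^{3/8}=CR_s\tau^{-1/8}.
\end{equation}
Now let $2\tau\leq t_0-s$ and $r=t_0-2\tau$. Then
$$
D(\tau)-D(2\tau)=\frac1{2\tau}\EE_s\langle H,a(X_{t_0})\rangle,\qquad H:=(W_{t_0}-W_{t_0-\tau})-(W_{t_0-\tau}-W_r).
$$
The centred Gaussian vector $H$ is independent of the $\sigma$-field generated by $\FF_r$ and $W_{t_0}-W_r$. So this time we may subtract $a\big(X_r+\sigma(\ka_r)(W_{t_0}-W_r)\big)$. By \eqref{k5} and \eqref{Euler},
\begin{equation}\label{k8}
|D(\tau)-D(2\tau)|\leq CR_s\tau^{-1/2}\tau^{3/4}=CR_s\tau^{1/4}.
\end{equation}
We have $t_0-s\geq(t-s)/2>\theta$. Choose $k\geq0$ with $2^k\theta\leq t_0-s<2^{k+1}\theta$. Then \eqref{k7} and \eqref{k8} imply
$$
|D(\theta)|\leq CR_s\Big(\sum_{i<k}(2^i\theta)^{1/4}+(2^k\theta)^{-1/8}\Big)\leq CR_s(t-s+\ep)^{-1/8}.
$$
With \eqref{k6}, this proves the proposition.
\end{proof}

\subsection{The averaged equation}

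\begin{lemma}\label{max}
The process $A_t:=\int_0^t[b(\ka_r,Y_r)-\bar b(\ka_r)]dr$ satisfies $\big\|\sup_{t\leq T}|A_t|\big\|_p\leq C\Lambda\theta$.
\end{lemma}

\begin{proof}
Let $\tau_k=2^{-k}T$, and choose $K$ with $\ep/2<\tau_K\leq\ep$. For $0\leq k\leq K$ and $0\leq i<2^k$ put
$$
\alpha_{k,i}:=\EE_{i\tau_k}\big(A_{(i+1)\tau_k}-A_{i\tau_k}\big),\qquad M_k:=\Big\|\max_{l\leq2^k}\Big|\sum_{i<l}\alpha_{k,i}\Big|\Big\|_p.
$$
For each $t$, every component of $b(t,\cdot,\mu_t,\cdot)-\bar b(t,\cdot,\mu_t)$ satisfies \eqref{centred} after division by a constant. Since $\int_0^\tau\phi\leq C(\ep+\theta\tau^{7/8})$, Proposition \ref{key} and \eqref{mom} give
$$
\|\alpha_{k,i}\|_p\leq c_k:=C\Lambda\big(\ep+\theta2^{-7k/8}\big).
$$

We use two facts about a family of $2^k$ random vectors with $L^p$-norms at most $c$. Their maximum has norm at most $2^{k/p}c\leq2^{k/2}c$. If they are martingale differences, the maximum of their partial sums has norm at most $C2^{k/2}c$, by the BDG and Minkowski inequalities.

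The vectors $\alpha_{k+1,2i}+\alpha_{k+1,2i+1}-\alpha_{k,i}$, $i<2^k$, are martingale differences. A partial sum of odd length at level $k+1$ differs from one of even length by a single term. Hence $M_{k+1}\leq M_k+C2^{k/2}c_k$. As $M_0\leq c_0$, we get
$$
M_K\leq C\Lambda\sum_{k=0}^K\big(\ep2^{k/2}+\theta2^{-3k/8}\big)\leq C\Lambda\theta.
$$
On each interval of length $\tau_K$, the total variation of $A$ has $L^p$-norm at most $C\Lambda\ep$. The vectors $A_{(i+1)\tau_K}-A_{i\tau_K}-\alpha_{K,i}$ are again martingale differences. So the same two facts give
$$
\Big\|\sup_{t\leq T}|A_t|\Big\|_p\leq M_K+C\Lambda\ep2^{K/2}\leq C\Lambda\theta.\qedhere
$$
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main1}.}
By Lemma \ref{frozen} and Theorem \ref{wp}, equation \eqref{AVE} has a unique solution, and $\|\sup_{t\leq T}|\bar X_t|\|_p\leq C\Lambda$. With $\bar\ka_t=(t,\bar X_t,\LL_{\bar X_t})$ we have
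$$
X_t-\bar X_t=A_t+\int_0^t\big(\bar b(\ka_r)-\bar b(\bar\ka_r)\big)dr+\int_0^t\big(\sigma(\ka_r)-\sigma(\bar\ka_r)\big)dW_r.
$$
Since $\|\rho(\ka_r,\bar\ka_r)\|_p\leq2\|X_r-\bar X_r\|_p$, Lemma \ref{max} and the BDG inequality give
$$
\EE\sup_{r\leq t}|X_r-\bar X_r|^p\leq C\Lambda^p\theta^p+C\int_0^t\EE|X_r-\bar X_r|^pdr.
$$
Gronwall's inequality proves \eqref{R1} for $\ep\leq\ep_0$. For $\ep>\ep_0$, \eqref{R1} follows from the moment bound in Theorem \ref{wp}.\qed

\section{Proof of Theorem \ref{main2}}

We view the system as a perturbation of one without the argument $\lambda$, and use Proposition \ref{key} to estimate the perturbation. We keep the normalization and notation of Section 3. As there, it suffices to treat small $\ep$. All constants are independent of $\ell\leq\ell_0$.

\medskip
\textbf{Step 1.} We first construct the reduced coefficients. For the frozen equation with parameter $(\ka,\lambda)$, estimate \eqref{os2} holds with $\rho(\ka,\ka')+\ell\WW_1(\lambda,\lambda')$ in place of $\rho$. Comparing with $\lambda=\delta_0$, we see that \eqref{norm} holds with $N(\ka)+\ell\lambda(|\cdot|)$ in place of $N$. So Lemma \ref{frozen} holds with these two replacements.

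For small $\ell$, the map $\lambda\mapsto\int\nu^{(t,x,\mu),\lambda}\mu(dx)$ is therefore a contraction of $\mathscr{P}_1$ with ratio at most $1/2$. By \eqref{f1}, \eqref{f3} and an optimal coupling of $\mu$ and $\mu'$, its fixed point satisfies
$$
\lambda^{t,\mu}(|\cdot|)\leq C\big(1+\mu(|\cdot|^2)^{1/2}\big),\qquad\WW_1(\lambda^{t,\mu},\lambda^{t',\mu'})\leq C\big(|t-t'|^{1/2}+\WW_2(\mu,\mu')\big).
$$
Hence the reduced coefficients, obtained by substituting $\lambda=\lambda^{t,\mu}$ in $b,f,g$, satisfy \ref{H1} and \eqref{norm}. From now on $b,f,g,P_\ka,\nu^\ka$ and $\hat Y^{u,\ka}$ refer to the reduced coefficients. Put
$$
e(t):=\WW_1(\LL_{Y_t},\lambda^{t,\mu_t}).
$$
Then $(X,Y)$ solves \eqref{Equation} with an adapted error bounded by $Le(t)$ added to $b$, and adapted errors bounded by $C\ell e(t)$ added to $f$ and $g$. In particular, \eqref{os1} holds with the extra term
\begin{equation}\label{extra}
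C\ell\sup_{u\leq r\leq u+\ep}e(r).
\end{equation}

\medskip
\textbf{Step 2.} We next check the a-priori estimates. Let $e^*(t)=\sup_{r\leq t}e(r)$, so that $e^*(t)\leq\sup_{r\leq t}\|Y_r\|_p+CQ_t$. Estimates \eqref{m1}--\eqref{m3} hold with $Q+(\ell+\theta)e^*$ in place of $Q$, and \eqref{m4} holds with $Q+e^*$ in place of $Q$. For the norm $\|\cdot\|_p$ and small $\ell+\theta$, the new term in \eqref{m3} can be absorbed. This gives
$$
e^*(t)+\sup_{r\leq t}\|Y_r\|_p\leq C\Big(\Lambda+\sup_{r\leq t}\|X_r\|_p\Big).
$$
Gronwall's inequality now yields $\|R_t\|_p+e^*(T)\leq C\Lambda$. The rest of the proof of Lemma \ref{apriori} is unchanged. Thus \eqref{mom}--\eqref{Euler} hold as stated, and \eqref{os3} holds with the extra term \eqref{extra}.

\medskip
\textbf{Step 3.} Finally we estimate $e$. Let $\mathcal{E}(t):=\sup_{r\leq t}2^{-(t-r)/(2\ep)}e(r)$. The proof of Proposition \ref{key} uses the equations for $(X,Y)$ only through Lemma \ref{apriori}. Estimate \eqref{os3} enters in Step 1 of that proof and in \eqref{k3}. In both places the interval $[t-i\ep,t-(i-1)\ep]$ carries a weight at most $C2^{-i}$, and on this interval $e\leq2^{i/2}\mathcal{E}(t)$. So for $h$ satisfying \eqref{centred},
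\begin{equation}\label{key2}
|\EE_sh(X_t,Y_t)|\leq CR_s\phi(t-s)+C\ell\,\mathcal{E}(t).
\end{equation}
Take $s=0$ and $h(z,y)=\varphi(y)-\nu^z(\varphi)$ with $[\varphi]\leq1$. Then $[h]\leq C$, and the fixed point equation gives $\EE h(X_t,Y_t)=\EE\varphi(Y_t)-\lambda^{t,\mu_t}(\varphi)$. By duality,
$$
e(t)\leq C\Lambda\phi(t)+C\ell\,\mathcal{E}(t),\qquad t\leq T.
$$
For $r\leq t$ we have $2^{-(t-r)/(2\ep)}\phi(r)\leq C\phi(t)$ and $2^{-(t-r)/(2\ep)}\mathcal{E}(r)\leq\mathcal{E}(t)$. It follows that $\mathcal{E}(t)\leq C\Lambda\phi(t)+C\ell\mathcal{E}(t)$. For small $\ell$ we conclude that $e(t)\leq\mathcal{E}(t)\leq C\Lambda\phi(t)$.

Since $\phi$ is decreasing, \eqref{key2} now gives the conclusion of Proposition \ref{key}, and hence that of Lemma \ref{max}. The error in the slow drift contributes at most $L\int_0^Te(t)dt\leq C\Lambda\theta$. The argument at the end of Section 3 then proves \eqref{R1}.\qed

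\section{Examples}

\begin{example}
Let $n=m=d$, and let $b_0,f_0:\RR^n\times\RR^n\to\RR^n$ be arbitrary Lipschitz maps. Take $\sigma=g=I$ and
$$
b(x,\mu,y)=\int b_0(x+z,y)\mu(dz),\qquad f(x,\mu,y)=y-|y|^2y+\int f_0(x+z,y)\mu(dz).
$$
This is a non-smooth, double-well variant of the example in \cite{RSX}, with the same noise in both equations. Since $\langle|y|^2y-|y'|^2y',y-y'\rangle\geq\frac14|y-y'|^4$, the last item of Remark \ref{R2.1} applies. So \eqref{R1} holds for every $p\geq2$.
\end{example}

\begin{example}\label{Ex2}
Consider, with zero initial values,
$$
dX^1_t=dW^1_t,\qquad dX^2_t=|Y^1_t-X^1_t|dt,\qquad dY^1_t=-\ep^{-1}(Y^1_t-X^1_t)dt.
$$
Assumption A1 of \cite{RSX} holds, $\nu^x=\delta_{x_1}$ and $\bar X^2=0$. The process $U=Y^1-X^1$ solves $dU_t=-\ep^{-1}U_tdt-dW^1_t$, so
\begin{equation}\label{OU}
U_t\text{ is centred Gaussian with variance }\tfrac\ep2(1-e^{-2t/\ep}).
\end{equation}
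Hence $\EE X^2_t-\EE\bar X^2_t\sim t\sqrt{\ep/\pi}$ as $\ep\to0$. Both the strong and the weak order are exactly $1/2$.
\end{example}

\begin{example}[Proof of Theorem \ref{main3}]
We feed the small process $U$ of Example \ref{Ex2} into an equation that amplifies it through rare bursts. The mechanism is that of on-off intermittency \cite{PST}. Let $\psi$ be the odd function with $\psi(v)=(1-q)v-5(v-1)^+$ for $v\geq0$. With fast component $Y=(Y^1,V)$ and zero initial values, consider
$$
\left\{\begin{aligned}
dX^1_t&=dW^1_t,\qquad dX^2_t=V_tdt,\qquad dY^1_t=-\ep^{-1}(Y^1_t-X^1_t)dt,\\
dV_t&=\ep^{-1}\big(|Y^1_t-X^1_t|+\psi(V_t)\big)dt+\sqrt{2/\ep}\,V_tdW^2_t.
\end{aligned}\right.
$$
The coefficients are globally Lipschitz. We have
$$
2v\psi(v)+6v^2\leq-2v^2+10|v|,\qquad-2y_1^2+2|y_1||v|-2v^2\leq-y_1^2-v^2.
$$
Therefore \eqref{Lyap}, and hence \ref{H3}, holds with $p=4$.

Put $U=Y^1-X^1$ and $r=q/2$. Suppose $V\geq0$, and let $\alpha\in(0,1)$ and $\delta\geq0$ with $V+\delta>0$. On the fast time scale, the drift of $(V+\delta)^\alpha$ is $\alpha(V+\delta)^{\alpha-1}\Gamma_\alpha$, where
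$$
\Gamma_\alpha=|U|+\psi(V)-(1-\alpha)\frac{V^2}{V+\delta}.
$$
From $V-\delta\leq V^2/(V+\delta)\leq V$ we get
\begin{equation}\label{Gamma}
\Gamma_r\leq|U|+\delta-r(V+\delta),\qquad\Gamma_q\geq|U|-5(V-1)^+.
\end{equation}

\medskip
\textbf{Step 1.} We prove \eqref{erg} with $\nu^x=\delta_{(x_1,0)}$. In the frozen equation, $U_s=e^{-s}U_0$. By the comparison theorem and the oddness of $\psi$, $|V|$ is dominated by the solution started from $|V_0|$, which is nonnegative. So we may assume $V\geq0$. Let $Z_s=V_s+\delta_s$ with $\delta_s=2|U_s|/r$. Either $Z\equiv0$, or $Z$ is strictly positive at all times. In the second case, since $\dot\delta_s=-\delta_s$, \eqref{Gamma} shows that the drift of $Z^r$ is at most
$$
rZ^{r-1}(|U|-rZ)\leq-\tfrac12r^2Z^r.
$$
Thus $\|Z_s\|_r\leq e^{-rs/2}Z_0$. By \ref{H3}, $\|Z_s\|_4\leq C(1+|x|+|y|)$. Interpolating by H\"older's inequality, we get $\|Z_s\|_2\leq Ce^{-cs}(1+|x|+|y|)$. This proves \eqref{erg} and the uniqueness of the invariant measure. In particular, $\bar b=0$ and $\bar X^2=0$.

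\medskip
\textbf{Step 2.} We prove the lower bound. In the coupled system $V\geq0$, and \eqref{OU} gives $\EE|U_t|\leq\theta=\sqrt\ep$. Take $\delta=\theta$. The first inequality in \eqref{Gamma} gives
$$
\frac{d}{dt}\EE(V_t+\theta)^r\leq\frac r\ep\big(2\theta^r-r\EE(V_t+\theta)^r\big),
$$
so $\EE(V_t+\theta)^r\leq2\theta^r/r$. By Markov's inequality and \eqref{OU}, there are $c,C>0$ such that
$$
\PP\big(|U_t|\geq c\theta,\ V_t+\theta\leq C\theta\big)\geq\tfrac12,\qquad t\geq\ep.
$$
Hence $\EE[|U_t|(V_t+\theta)^{q-1}]\geq c\theta^q$ for $t\geq\ep$. Now use the second inequality in \eqref{Gamma}, together with $(V+\theta)^{q-1}(V-1)^+\leq V$. This yields
$$
\frac\ep q\,\EE(V_1+\theta)^q\geq c\theta^q(1-\ep)-5\int_0^1\EE V_t\,dt.
$$
The left side is at most $C\ep$ by Lemma \ref{apriori}, which does not use \ref{H2}. The integral on the right equals $\EE X^2_1$. Therefore $\EE X^2_1-\EE\bar X^2_1\geq c\,\ep^{q/2}$ for small $\ep$.\qed
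\end{example}

\section{Appendix}

\noindent\textbf{Proof of Theorem \ref{wp}.}
The argument also covers the system of Theorem \ref{main2}. We use the following case of \cite[Theorem 3.1.1]{LR}. An SDE with continuous coefficients has a unique global strong solution if, uniformly in time, its drift is one-sided Lipschitz and its diffusion coefficient is Lipschitz in the space variable. This applies in particular to \eqref{FEQ}.

Let $\pi:[0,T]\to\mathscr{P}_2(\RR^{n+m})$ be continuous, and replace the laws in \eqref{Equation} by the marginals of $\pi_t$. By \ref{H1}, the resulting SDE is of the above type. Call its solution $Z^\pi$. It\^o's formula and the BDG and Gronwall inequalities give
\begin{align*}
\EE\sup_{r\leq t}|Z^\pi_r|^p&\leq C_\ep\Big(\Lambda^p+\int_0^t\pi_r(|\cdot|^2)^{p/2}dr\Big),\\
\EE|Z^\pi_t-Z^{\pi'}_t|^2&\leq C_\ep\int_0^t\WW_2(\pi_r,\pi'_r)^2dr,
\end{align*}
where $C_\ep$ is bounded for $\ep$ bounded away from $0$. By the first inequality, $\pi\mapsto(\LL_{Z^\pi_t})_{t\leq T}$ maps $C([0,T];\mathscr{P}_2(\RR^{n+m}))$ into itself. By the second, some iterate of this map is a contraction. Its fixed point gives the unique solution of \eqref{Equation}. The moment bound follows from the first inequality and Gronwall's inequality.\qed

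\end{document}
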